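\documentclass{article}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\A{\mathbf{A}}\def\B{\mathbf{B}}\def\C{\mathbf{C}}\def\D{\mathbf{D}}
\def\E{\mathbf{E}}\def\F{\mathbf{F}}\def\H{\mathbf{H}}\def\I{\mathbf{I}}
\def\L{\mathbf{L}}\def\M{\mathbf{M}}\def\N{\mathbf{N}}\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}\def\S{\mathbf{S}}\def\U{\mathbf{U}}\def\V{\mathbf{V}}
\def\W{\mathbf{W}}\def\X{\mathbf{X}}\def\Y{\mathbf{Y}}\def\Z{\mathbf{Z}}
\def\e{\mathbf{e}}\def\u{\mathbf{u}}\def\v{\mathbf{v}}\def\x{\mathbf{x}}\def\y{\mathbf{y}}
\def\0{\mathbf{0}}\def\1{\mathbf{1}}
\def\balpha{\boldsymbol{\alpha}}\def\bbeta{\boldsymbol{\beta}}
\def\bepsilon{\boldsymbol{\epsilon}}\def\bSigma{\boldsymbol{\Sigma}}
\def\bGamma{\boldsymbol{\Gamma}}\def\bDelta{\boldsymbol{\Delta}}
\def\bphi{\boldsymbol{\phi}}\def\bpsi{\boldsymbol{\psi}}
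\def\Ex{\mathbb{E}}\def\wh{\widehat}\def\wt{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{A Short Proof of the Rates of Convergence in the\\ Main Effects Matrix Factor Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the rates of convergence obtained by Lam and Cen for the matrix-valued time-varying Main Effects Factor Model (MEFM). The argument rests on one elementary variance inequality for a product of two random matrices. Applied to the whole sample covariance matrix, the inequality bounds the perturbation caused by the noise. Applied to a compression of fixed size, it bounds the smallest retained eigenvalue from below. No mixing condition and no relation between the sample size and the dimensions is needed, and one of the two terms in each squared loading error improves by a factor equal to the dimension. The rates for the factor series and the common component, and the consistency of the core rank estimator, follow from the same inequality.
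\end{abstract}

\noindent{\sl Key words and phrases:} Double centring; general linear process; principal components; quadratic forms; weak factors.

\section{Introduction}

Factor models for matrix-valued time series reduce the dimension of the rows and of the columns separately, and so retain structure that is lost in the vector models of Stock and Watson (2002) and Bai (2003). Their estimation theory was developed by Wang et al.\ (2019), Yu et al.\ (2022) and Chen and Fan (2023), among others. Lam and Cen (2024) added a time-varying grand mean and time-varying row and column effects, and allowed weak factors. Their model, MEFM, has since been extended to other identification schemes (Cen et al., 2025), to change points (Cen and Cho, 2026) and to grouped data (Liu et al., 2026).

The main consistency theorem for MEFM is Theorem 2 of Lam and Cen (2024), on which their later results about the factor structure are built. It gives rates of convergence for the grand mean, the two main effects and the two loading matrices. All our comparisons refer to the June 2024 version of that paper.

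Three things make the original proof long. Firstly, the sample covariance matrix of the centred data is multiplied out, leaving twelve remainder terms. Secondly, these are bounded through eight moment estimates, which need fourth order covariances of the noise across rows, columns and time, and a lemma imported from Cen and Lam (2024). Finally, the smallest retained eigenvalue is bounded by a separate perturbation argument, which needs extra rate conditions.

All three can be avoided by asking only how large the variance of a unit linear functional of a random matrix $\U$ can be. Call this largest variance $\nu(\U)^2$. Centring cannot increase $\nu$, and summable linear filters and bounded loadings increase it by at most a constant factor. Hence the entire array of centred noise has $\nu=O(1)$. Moreover, if $\U$ has $m$ rows, and $\U$ and $\V$ are linear in independent innovations with fourth moments at most $K$, then
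\[
\Ex\|\U\V'-\Ex(\U\V')\|_F^2\le Km\,\nu(\U)^2\,\Ex\|\V\|_F^2 .
\]
No independence between $\U$ and $\V$ is required. The signal--noise product, the noise--noise product and the law of large numbers for the factors are therefore all instances of this one inequality.

This paper makes three contributions. Firstly, we prove the theorem in four short steps, using from elsewhere only the Markov inequality, Fatou's lemma and the Courant--Fischer formula. Secondly, the proof gives a stronger statement: two assumptions are removed and both loading rates are improved. Thirdly, we deduce the paper's rates for the factor series and the common component, and its result on the core rank. The limit distributions and the specification test of Lam and Cen (2024) are not revisited.

Several ingredients are known. The double centring formula (\ref{eq:L}) is in Lam and Cen (2024), and the eigenvector identity (\ref{eq:eig}) goes back to Stock and Watson (2002) and Bai and Ng (2002). The closest work in spirit is Bai and Ng (2020, 2023), who shorten the theory of vector factor models by working with matrix norms. They take bounds on the products involving the noise as high level assumptions, whereas here such bounds have to be proved. Moon and Weidner (2017) obtain a spectral norm bound for linear processes by splitting them into shifted white noise and applying random matrix theory. We use the same splitting in Lemma \ref{lem:nu}, but need no random matrix theory. Noise that is a bounded linear image of independent variables appears in Onatski (2010). The inequality above is a matrix form of the classical variance bound for quadratic forms (Whittle, 1960). What we add is the reduction of the whole theorem to that bound, including an eigenvalue estimate that holds without any rate condition.

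Section \ref{sec:not} fixes notation, and Section \ref{sec:model} recalls the model and its estimators. The assumptions and results are in Section \ref{sec:res}, and all proofs are in Section \ref{sec:app}.

\section{Notations}\label{sec:not}

We write $[m]:=\{1,\dots,m\}$, $\1_m$ for the vector of $m$ ones, $\e_i$ for the $i$-th coordinate vector, and $\M_m:=\I_m-m^{-1}\1_m\1_m'$, which is an orthogonal projection. The transpose of $\B$ is $\B'$, its $i$-th row written as a column is $\B_{i\cdot}$, and $\circ$ is the entrywise product. For symmetric matrices, $\lambda_j(\cdot)$ is the $j$-th largest eigenvalue and $\succcurlyeq$ is the positive semi-definite order.

The norms $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_{\max}$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the spectral norm, the Frobenius norm, and the largest absolute entry, column sum and row sum. The relation $a\asymp b$ means that $a/b$ and $b/a$ are bounded, and $\asymp_P$ means that they are bounded in probability.

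For a series of matrices $\B_t$, the same symbol without the time index denotes the side-by-side array $\B:=(\B_1,\dots,\B_T)$. Thus $\B\B'=\sum_{t=1}^T\B_t\B_t'$.

\section{Model and Estimation}\label{sec:model}

\subsection{Main effect matrix factor model}

The $p\times q$ observations follow
\begin{equation}\label{eq:model}
\Y_t=\mu_t\1_p\1_q'+\balpha_t\1_q'+\1_p\bbeta_t'+\C_t+\E_t,\qquad \C_t:=\A_r\F_t\A_c',\qquad t\in[T].
\end{equation}
Here $\mu_t$ is the grand mean, $\balpha_t$ and $\bbeta_t$ are the main effects, $\F_t$ is the $k_r\times k_c$ core factor, and $\E_t$ is the noise. The terms are separated by the following condition.
\begin{itemize}
\item[(IC1)] (Identification) \textit{$\1_p'\balpha_t=\1_q'\bbeta_t=0$ for all $t$, $\1_p'\A_r=\0$ and $\1_q'\A_c=\0$.}
\end{itemize}
Put $\Z_r:=\diag(\A_r'\A_r)$ and $\Q_r:=\A_r\Z_r^{-1/2}$, and define $\Z_c$ and $\Q_c$ likewise. With $\F_{Z,t}:=\Z_r^{1/2}\F_t\Z_c^{1/2}$, we have $\C_t=\Q_r\F_{Z,t}\Q_c'$.

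\subsection{Estimation of the main effects and factor components}

The estimators of Lam and Cen (2024) begin with the averages
\[
\wh\mu_t:=(pq)^{-1}\1_p'\Y_t\1_q,\qquad
\wh\balpha_t:=q^{-1}\Y_t\1_q-\wh\mu_t\1_p,\qquad
\wh\bbeta_t:=p^{-1}\Y_t'\1_p-\wh\mu_t\1_q .
\]
Subtracting the fitted effects from $\Y_t$ leaves $\wh\L_t:=\M_p\Y_t\M_q$. By (IC1),
\begin{equation}\label{eq:L}
\wh\L_t=\C_t+\N_t,\qquad\text{where }\N_t:=\M_p\E_t\M_q .
\end{equation}
Let $\wh\D_r$ be the diagonal matrix of the $k_r$ largest eigenvalues of $\wh\S_r:=T^{-1}\sum_t\wh\L_t\wh\L_t'$, and let $\wh\Q_r$ hold corresponding orthonormal eigenvectors. Define $\wh\D_c$ and $\wh\Q_c$ in the same way from $\wh\S_c:=T^{-1}\sum_t\wh\L_t'\wh\L_t$. The factor series and the common component are estimated by
\[
\wh\F_{Z,t}:=\wh\Q_r'\wh\L_t\wh\Q_c,\qquad \wh\C_t:=\wh\Q_r\wh\F_{Z,t}\wh\Q_c' .
\]

\section{Assumptions and Theoretical Results}\label{sec:res}

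\subsection{Assumptions}

As in Lam and Cen (2024), $k_r$ and $k_c$ are fixed and $\min(T,p,q)\to\infty$. We keep their labels for the assumptions.
\begin{itemize}
\item[(F1)] (Factors) \textit{$\F_t=\sum_{w\ge0}a_{f,w}\X_{f,t-w}$, where the entries of the $\X_{f,t}$ are i.i.d.\ over positions and time, with mean $0$, variance $1$ and bounded fourth moment. Also $\sum_wa_{f,w}^2=1$ and $\sum_w|a_{f,w}|\le c$ for a constant $c$.}
\item[(L1)] (Factor strength) \textit{$\Q_r'\Q_r$ and $\Q_c'\Q_c$ have positive definite limits. Moreover $(\Z_r)_{jj}\asymp p^{\delta_{r,j}}$ and $(\Z_c)_{jj}\asymp q^{\delta_{c,j}}$, where $1\ge\delta_{r,1}\ge\dots\ge\delta_{r,k_r}>1/2$ and $1\ge\delta_{c,1}\ge\dots\ge\delta_{c,k_c}>1/2$.}
\item[(E1)] (Form of the noise) \textit{$\E_t=\A_{e,r}\F_{e,t}\A_{e,c}'+\bSigma_\epsilon\circ\bepsilon_t$, where $\F_{e,t}$ is $k_{e,r}\times k_{e,c}$, and $k_{e,r}$, $k_{e,c}$, $\|\A_{e,r}\|_1$, $\|\A_{e,c}\|_1$ and $\|\bSigma_\epsilon\|_{\max}$ are $O(1)$.}
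\item[(E2)] (Dynamics of the noise) \textit{$\F_{e,t}=\sum_{w\ge0}a_{e,w}\X_{e,t-w}$ and $\bepsilon_t=\sum_{w\ge0}a_{\epsilon,w}\X_{\epsilon,t-w}$, with coefficients as in (F1). The entries of all the $\X_{f,t}$, $\X_{e,t}$ and $\X_{\epsilon,t}$ are independent, with mean $0$, variance $1$ and uniformly bounded fourth moments.}
\end{itemize}
We treat the loadings as non-random. Random loadings that are independent of the factors and the noise are covered by conditioning, because our bounds depend on them only through the constants in the assumptions.

By (L1), $\A_r'\A_r=\Z_r^{1/2}\Q_r'\Q_r\Z_r^{1/2}$ lies between two positive constant multiples of $\Z_r$. Hence
\begin{equation}\label{eq:A}
\lambda_j(\A_r'\A_r)\asymp p^{\delta_{r,j}},\qquad \|\A_r\|_F^2\asymp p^{\delta_{r,1}},
\end{equation}
and similarly for $\A_c$. The strengths of the weakest row and column signals are
\[
\omega_r:=p^{\delta_{r,k_r}}q^{\delta_{c,1}},\qquad \omega_c:=q^{\delta_{c,k_c}}p^{\delta_{r,1}}.
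\]
Lam and Cen (2024) further assume an $\alpha$-mixing condition (M1), a positive lower bound on the entries of $\bSigma_\epsilon$, and four rate conditions which together read as follows.
\begin{itemize}
\item[(R1)] (Rates) \textit{$p(q/T)^{1/2}+p^{1/2}q=o(\omega_r)$ and $q(p/T)^{1/2}+q^{1/2}p=o(\omega_c)$.}
\end{itemize}
Our main theorem needs none of these further conditions.

\subsection{Rate of convergence for various estimators}

We use the same rotation matrices as the original theorem, namely
\[
\H_r:=T^{-1}\wh\D_r^{-1}\wh\Q_r'\Q_r\sum_{t=1}^T\F_{Z,t}\Q_c'\Q_c\F_{Z,t}',\qquad
\H_c:=T^{-1}\wh\D_c^{-1}\wh\Q_c'\Q_c\sum_{t=1}^T\F_{Z,t}'\Q_r'\Q_r\F_{Z,t}.
\]

\begin{theorem}\label{thm:main}
Let (IC1), (F1), (L1), (E1) and (E2) hold. Then $\wh\D_r$ and $\wh\D_c$ are invertible with probability tending to one, and for each $t\in[T]$,
\begin{align}
(\wh\mu_t-\mu_t)^2&=O_P(p^{-1}q^{-1}),\label{eq:mu}\\
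p^{-1}\|\wh\balpha_t-\balpha_t\|^2&=O_P(q^{-1}),\label{eq:al}\\
q^{-1}\|\wh\bbeta_t-\bbeta_t\|^2&=O_P(p^{-1}),\label{eq:be}\\
p^{-1}\|\wh\Q_r-\Q_r\H_r'\|_F^2&=O_P\big(T^{-1}p^{1-2\delta_{r,k_r}}q^{1-2\delta_{c,1}}+p^{-1-2\delta_{r,k_r}}q^{2(1-\delta_{c,1})}\big),\label{eq:Qr}\\
q^{-1}\|\wh\Q_c-\Q_c\H_c'\|_F^2&=O_P\big(T^{-1}q^{1-2\delta_{c,k_c}}p^{1-2\delta_{r,1}}+q^{-1-2\delta_{c,k_c}}p^{2(1-\delta_{r,1})}\big).\label{eq:Qc}
\end{align}
\end{theorem}

Theorem 2 of Lam and Cen (2024) is this statement under the further conditions above, with the last terms of (\ref{eq:Qr}) and (\ref{eq:Qc}) multiplied by $p$ and $q$ respectively. It is therefore contained in Theorem \ref{thm:main}.

The improvement matters when factors are weak. Suppose that $T\asymp p\asymp q$ and all strength exponents equal $\delta$. Then (R1) requires $\delta>3/4$, while (\ref{eq:Qr}) gives $\|\wh\Q_r-\Q_r\H_r'\|_F=O_P(p^{1-2\delta})=o_P(1)$ for every $\delta>1/2$. For pervasive factors, (\ref{eq:Qr}) agrees after normalisation with the rate of the initial estimator of Yu et al.\ (2022) in the model without main effects.

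\begin{remark}
The proof of Theorem \ref{thm:main} uses (E1) and (E2) only to know that $\E$ is linear in independent innovations with bounded fourth moments, that it is independent of $\F$, and that $\nu(\E)=O(1)$. The theorem holds for any noise with these three properties.
\end{remark}

For the next result, define $g:=p^{\delta_{r,1}}q^{\delta_{c,1}}$ and
\[
\eta_r^2:=\frac{T^{-1}p^{1+\delta_{r,1}}q+q^2}{\omega_r^2},\qquad
\eta_c^2:=\frac{T^{-1}q^{1+\delta_{c,1}}p+p^2}{\omega_c^2},\qquad
\zeta:=1+g(\eta_r^2+\eta_c^2).
\]

\begin{theorem}\label{thm:FC}
Let the assumptions of Theorem \ref{thm:main} and (R1) hold, and let $t\in[T]$.
\begin{itemize}
\item[1.] We have $\|\wh\F_{Z,t}-(\H_r^{-1})'\F_{Z,t}\H_c^{-1}\|_F^2=O_P(\zeta)$.
\item[2.] If also $\|\A_r\|_{\max}+\|\A_c\|_{\max}=O(1)$, then for each $i\in[p]$ and $j\in[q]$,
\[
(\wh C_{t,ij}-C_{t,ij})^2=O_P\big(p^{-\delta_{r,k_r}}q^{-\delta_{c,k_c}}\zeta\big).
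\]
\end{itemize}
\end{theorem}

The rates in Theorem 3 of Lam and Cen (2024) are obtained from these by enlarging $\zeta$: replace its first term by $p^{1-\delta_{r,k_r}}q^{1-\delta_{c,k_c}}$, the $q^2$ in $\eta_r^2$ by $p^{1-\delta_{r,k_r}}q^2$, and the $p^2$ in $\eta_c^2$ by $q^{1-\delta_{c,k_c}}p^2$. Boundedness of the loadings is not listed in their statement, but their proof of part 2 uses it.

\subsection{Estimation of the number of factors}

For a non-random $\xi_r>0$, the perturbed eigenvalue ratio estimator is
\[
\wh k_r:=\argmin_{1\le j\le p/2}\ \frac{\lambda_{j+1}(\wh\S_r)+\xi_r}{\lambda_j(\wh\S_r)+\xi_r}.
\]

\begin{theorem}\label{thm:rank}
Let the assumptions of Theorem \ref{thm:main} hold, and let $q+p(q/T)^{1/2}=O(\xi_r)$. Suppose that $\xi_r/\omega_r=o(1)$, and that $\xi_r/\omega_r=o(p^{\delta_{r,j+1}-\delta_{r,j}})$ for $1\le j<k_r$. Then $\mathbb{P}(\wh k_r=k_r)\to1$. The same holds for the columns, with the roles of the two dimensions exchanged.
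\end{theorem}

The choice $\xi_r\asymp p(q/T)^{1/2}+p^{1/2}q$ gives the rank consistency theorem of Lam and Cen (2024).

\section{Appendix: Proof of all theorems and lemmas}\label{sec:app}

List the entries of all the $\X_{f,t}$, $\X_{e,t}$ and $\X_{\epsilon,t}$ as $z_1,z_2,\dots$, and let $K\ge2$ bound their fourth moments. Call a random matrix \emph{linear} if each entry is an $L^2$-convergent series in the $z_a$ with non-random coefficients. The arrays $\F$, $\E$, $\C$, $\N$ and $\wh\L$ are linear. For a linear $m\times n$ matrix $\U$, put
\[
\nu(\U):=\sup_{\|\B\|_F\le1}\big[\Ex\{\tr(\B'\U)^2\}\big]^{1/2},
\]
where $\B$ is non-random. Then $\nu$ is a norm, and
\begin{equation}\label{eq:nu}
\nu(\mathcal{T}\U)\le\|\mathcal{T}\|\,\nu(\U),\qquad \Ex\|\U\|_F^2\le mn\,\nu(\U)^2 .
\end{equation}
Here $\mathcal{T}$ is any non-random linear map, and $\|\mathcal{T}\|$ is its operator norm with respect to Frobenius norms. The first inequality follows by applying the adjoint of $\mathcal{T}$ to $\B$, and the second by taking $\B$ with a single non-zero entry.

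Section \ref{sec:lem} proves two facts. Lemma \ref{lem:var} is the variance inequality displayed in the Introduction. Lemma \ref{lem:nu} says that $\nu(\F)\le c$ and $\nu(\N)\le\nu(\E)\le\kappa$ for a constant $\kappa$. We pass from moment bounds to $O_P$ bounds by the Markov inequality without further comment.

\subsection{Proof of Theorems}

Transposing (\ref{eq:model}) exchanges rows and columns and preserves the assumptions, so it suffices to treat the rows. We drop the subscript $r$ from $k_r$, $\omega_r$, $\wh\S_r$, $\wh\D_r$, $\wh\Q_r$, $\Q_r$ and $\H_r$ when no confusion can arise. Put
\[
\S:=T^{-1}\C\C',\qquad \bDelta:=\wh\Q-\Q\H',\qquad \tau:=\|\A_c\|_F^2\asymp q^{\delta_{c,1}} .
\]
The entries of $\F_t$ are uncorrelated with unit variance, so $\Ex(\F_t\A_c'\A_c\F_t')=\tau\I_k$.

\medskip
\noindent\textbf{\textit{Proof of Theorem \ref{thm:main}.}}

\emph{Step 1: the main effects.} By (IC1),
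\[
\wh\mu_t-\mu_t=(pq)^{-1}\1_p'\E_t\1_q,\qquad \wh\balpha_t-\balpha_t=q^{-1}\M_p\E_t\1_q .
\]
These are images of $\E$ under maps of norm at most $(pq)^{-1/2}$ and $q^{-1/2}$. By (\ref{eq:nu}), their mean squared norms are at most $\kappa^2/(pq)$ and $\kappa^2p/q$. This proves (\ref{eq:mu}) and (\ref{eq:al}), and hence (\ref{eq:be}).

\emph{Step 2: the perturbation.} Since $\wh\L=\C+\N$,
\begin{equation}\label{eq:pert}
T(\wh\S-\S)=\N\wh\L'+\C\N'.
\end{equation}
Write $\wh\S-\S=\bGamma+\R$, where $\bGamma$ is the mean. As $\C$ and $\N$ are independent and centred, $\bGamma=T^{-1}\Ex(\N\N')$. For a unit vector $\x$, (\ref{eq:nu}) gives $\x'\bGamma\x=T^{-1}\Ex\|\x'\N\|^2\le\kappa^2q$. Hence $\|\bGamma\|\le\kappa^2q$.

Both $\Ex\|\C\|_F^2=T\tau\|\A_r\|_F^2$ and $\Ex\|\N\|_F^2\le\kappa^2Tpq$ are $O(Tpq)$. Lemma \ref{lem:var}, applied to the pairs $(\N,\wh\L)$ and $(\N,\C)$, therefore gives
\[
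\Ex\|\R\|_F^2\le2T^{-2}Kp\kappa^2\big(\Ex\|\wh\L\|_F^2+\Ex\|\C\|_F^2\big)=O(p^2q/T).
\]
Thus
\begin{equation}\label{eq:upper}
\|\wh\S-\S\|=O_P\big(q+p(q/T)^{1/2}\big).
\end{equation}

\emph{Step 3: the $k$-th eigenvalue.} Let $\W:=\tau^{-1/2}\A_r(\A_r'\A_r)^{-1}$. By (\ref{eq:A}), $\|\W\|^{-2}=\tau\lambda_k(\A_r'\A_r)\asymp\omega$. Put $\V:=\W'\C$ and $\U:=\W'\N$, each with $k$ rows. The blocks of $\V$ are $\tau^{-1/2}\F_t\A_c'$, so
\[
\Ex(\V\V')=T\I_k,\qquad \Ex(\U\V')=\0,\qquad \nu(\V)\le c,\qquad \nu(\U)\le\kappa\|\W\|=O(1).
\]
In particular $\Ex\|\V\|_F^2=Tk$. Discard the term $\U\U'\succcurlyeq\0$, and apply Lemma \ref{lem:var} to $(\V,\V)$ and $(\U,\V)$:
\begin{equation}\label{eq:comp}
\W'\wh\S\W=T^{-1}(\V+\U)(\V+\U)'\succcurlyeq T^{-1}(\V\V'+\U\V'+\V\U')=\I_k+O_P(T^{-1/2}).
\end{equation}
So with probability tending to one, every $\x=\W\y$ satisfies $\x'\wh\S\x\ge\|\y\|^2/2\ge\|\x\|^2/(2\|\W\|^2)$. These vectors form a space of dimension $k$, and the Courant--Fischer formula gives $\lambda_k(\wh\S)\ge1/(2\|\W\|^2)$. On this event $\wh\D$ is invertible, and
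\begin{equation}\label{eq:lower}
\|\wh\D^{-1}\|=O_P(\omega^{-1}).
\end{equation}

\emph{Step 4: the loadings.} The definitions of $\wh\Q$ and $\H$ say that $\wh\Q=\wh\S\wh\Q\wh\D^{-1}$ and $\Q\H'=\S\wh\Q\wh\D^{-1}$. Subtracting,
\begin{equation}\label{eq:eig}
\bDelta=(\wh\S-\S)\wh\Q\wh\D^{-1}.
\end{equation}
Since $\|\wh\Q\|_F^2=k$, (\ref{eq:upper}) and (\ref{eq:lower}) give $\|\bDelta\|_F^2=O_P\{(p^2q/T+q^2)/\omega^2\}$. Dividing by $p$ yields (\ref{eq:Qr}), and (\ref{eq:Qc}) follows by transposition. $\square$

\bigskip
\noindent\textbf{\textit{Proof of Theorem \ref{thm:FC}.}}
Under (R1), both $\|\wh\S-\S\|\,\|\wh\D^{-1}\|$ and $\|\bDelta\|$ are $o_P(1)$. The singular values of $\Q\H'=\wh\Q-\bDelta$ thus tend to one in probability. By (L1), $\|\H\|$ and $\|\H^{-1}\|$ are $O_P(1)$.

Substitute $\wh\Q=\Q\H'+\bDelta$ in (\ref{eq:eig}) and absorb the term containing $\bDelta$ into the left hand side. This gives $\|\bDelta\|_F=O_P\{(q+\|\R\Q\|_F)/\omega\}$. Multiply (\ref{eq:pert}) by $\Q$ on the right, and apply Lemma \ref{lem:var} to $(\N,\Q'\wh\L)$ and $(\Q'\N,\C)$. Both $\Ex\|\Q'\wh\L\|_F^2$ and $\Ex\|\C\|_F^2$ are $O(Tp^{\delta_{r,1}}q)$, so $\Ex\|\R\Q\|_F^2=O(T^{-1}p^{1+\delta_{r,1}}q)$. Restoring the subscripts,
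\[
\|\bDelta_r\|_F=O_P(\eta_r),\qquad \|\bDelta_c\|_F=O_P(\eta_c),
\]
and $\eta_r,\eta_c\to0$ by (R1).

Let $\wt\F_t:=(\H_r^{-1})'\F_{Z,t}\H_c^{-1}$, so that $\|\wt\F_t\|=O_P(g^{1/2})$ and $\C_t=(\wh\Q_r-\bDelta_r)\wt\F_t(\wh\Q_c-\bDelta_c)'$. Then
\begin{align*}
\wh\Q_r'\C_t\wh\Q_c&=(\I-\wh\Q_r'\bDelta_r)\wt\F_t(\I-\bDelta_c'\wh\Q_c)=\wt\F_t+O_P\{g^{1/2}(\eta_r+\eta_c)\},\\
\wh\Q_r'\N_t\wh\Q_c&=\H_r\Q_r'\N_t\Q_c\H_c'+O_P\{\|\N_t\|(\eta_r+\eta_c)\}.
\end{align*}
By (\ref{eq:nu}), $\Q_r'\N_t\Q_c=O_P(1)$. As in Step 2, $\|\Ex(\N_t\N_t')\|\le\kappa^2q$, so Lemma \ref{lem:var} for $(\N_t,\N_t)$ gives $\|\N_t\|^2=O_P(q+pq^{1/2})$. This is $O_P(g)$ by (R1), because $\omega_r,\omega_c\le g$. Adding the two lines proves part 1.

For part 2, write $s:=p^{-\delta_{r,k_r}/2}$, so that $\max_l\|\Q_{l\cdot}\|=O(s)$. By (\ref{eq:eig}),
\[
\e_i'\bDelta=\e_i'(\R\wh\Q+\bGamma\Q\H'+\bGamma\bDelta)\wh\D^{-1}.
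\]
Lemma \ref{lem:var} for $(\e_i'\N,\wh\L)$ and $(\N,\e_i'\C)$ gives $\Ex\|\e_i'\R\|^2=O(pq/T)$, since $\Ex\|\e_i'\C\|^2=O(Tq)$. By (E1) and (E2),
\[
\bGamma=\M_p\Big\{(1-q^{-1})\diag(\bSigma_\epsilon\bSigma_\epsilon')+\tr(\A_{e,c}'\M_q\A_{e,c})\A_{e,r}\A_{e,r}'\Big\}\M_p .
\]
As $\|\M_p\|_\infty\le2$ and $\|\A_{e,r}\A_{e,r}'\|_\infty\le k_{e,r}\|\A_{e,r}\|_1^2$, we get $\|\bGamma\|_\infty=O(q)$, and so $\|\e_i'\bGamma\Q\|=O(qs)$. Finally, $q/\omega=o(p^{-1/2})=O(s)$ by (R1). Therefore
\[
\|\bDelta_{i\cdot}\|=O_P\big[\{(pq/T)^{1/2}+qs+q\eta_r\}/\omega\big]=O_P(s\eta_r),\qquad \|\wh\Q_{i\cdot}\|=O_P(s).
\]
The same argument applies to the columns. Part 2 now follows from part 1 and the identity
\[
\wh C_{t,ij}-C_{t,ij}=\wh\Q_{r,i\cdot}'(\wh\F_{Z,t}-\wt\F_t)\wh\Q_{c,j\cdot}
+\bDelta_{r,i\cdot}'\wt\F_t\wh\Q_{c,j\cdot}
+(\H_r\Q_{r,i\cdot})'\wt\F_t\bDelta_{c,j\cdot}.\qquad\square
\]

\bigskip
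\noindent\textbf{\textit{Proof of Theorem \ref{thm:rank}.}}
Let $d:=\|\wh\S-\S\|$. By (\ref{eq:upper}), $d=O_P(\xi_r)=o_P(\omega)$. Step 3 shows that, with probability tending to one, $\x'\wh\S\x\ge(\tau/2)\|\A_r'\x\|^2$ on the column space of $\A_r$, and also $2\tau\A_r\A_r'\succcurlyeq\tau\A_r(T^{-1}\V\V')\A_r'=\S$. On this event the Courant--Fischer formula gives
\[
\tfrac12\tau\lambda_j(\A_r'\A_r)\le\lambda_j(\wh\S)\le2\tau\lambda_j(\A_r'\A_r)+d\quad(j\le k),
\qquad 0\le\lambda_j(\wh\S)\le d\quad(j>k).
\]
In particular $\lambda_j(\wh\S)\asymp_P\tau p^{\delta_{r,j}}$ for $j\le k$. If $\theta_j$ denotes the $j$-th ratio in the definition of $\wh k_r$, it follows that
\[
\theta_k=O_P(\xi_r/\omega),\qquad
\theta_j^{-1}=O_P(p^{\delta_{r,j}-\delta_{r,j+1}})\ \ (j<k),\qquad
\max_{j>k}\theta_j^{-1}\le1+d/\xi_r=O_P(1).
\]
Hence $\max_{j\ne k}\theta_k/\theta_j=o_P(1)$, which proves the theorem. $\square$

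\subsection{Lemmas and proofs}\label{sec:lem}

\begin{lemma}\label{lem:var}
Let $\U$ and $\V$ be linear matrices with the same number of columns, and let $\U$ have $m$ rows. Then
\[
\Ex\|\U\V'-\Ex(\U\V')\|_F^2\le Km\,\nu(\U)^2\,\Ex\|\V\|_F^2 .
\]
\end{lemma}

\noindent\textbf{\textit{Proof of Lemma \ref{lem:var}.}}
Summing over pairs of rows, it suffices to show that $\Var(\u'\v)\le K\nu(\u)^2\Ex\|\v\|^2$ for linear vectors $\u=\sum_a\bphi_az_a$ and $\v=\sum_a\bpsi_az_a$. Put $h_{ab}:=\bphi_a'\bpsi_b$. If the sums are finite, then
\[
\u'\v-\Ex(\u'\v)=\sum_ah_{aa}(z_a^2-1)+\sum_{a<b}(h_{ab}+h_{ba})z_az_b .
\]
The summands are uncorrelated, so $\Var(\u'\v)\le K\sum_{a,b}h_{ab}^2$. This extends to infinite sums by Fatou's lemma, since the centred products of the partial sums converge in $L^1$, and hence almost surely along a subsequence. Finally,
\[
\sum_b\sum_ah_{ab}^2=\sum_b\Ex(\bpsi_b'\u)^2\le\nu(\u)^2\sum_b\|\bpsi_b\|^2=\nu(\u)^2\,\Ex\|\v\|^2.\qquad\square
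\]

\begin{lemma}\label{lem:nu}
Under (F1), (E1) and (E2), $\nu(\F)\le c$ and $\nu(\N)\le\nu(\E)\le\kappa$ for a constant $\kappa$.
\end{lemma}

\noindent\textbf{\textit{Proof of Lemma \ref{lem:nu}.}}
For each $w$, the array $(\X_{f,1-w},\dots,\X_{f,T-w})$ has uncorrelated entries with unit variance, so its $\nu$-norm is one. The triangle inequality gives $\nu(\F)\le\sum_w|a_{f,w}|\le c$, and likewise $\nu(\F_e),\nu(\bepsilon)\le c$. By (\ref{eq:nu}),
\[
\nu(\N)\le\nu(\E)\le c\big(\|\A_{e,r}\|\,\|\A_{e,c}\|+\|\bSigma_\epsilon\|_{\max}\big).
\]
The right hand side is bounded, because $\|\A_{e,r}\|\le k_{e,r}^{1/2}\|\A_{e,r}\|_1$ and similarly for $\A_{e,c}$. $\square$

\section*{References}
\begin{description}\setlength{\itemsep}{0pt}
\item Bai, J. (2003). Inferential theory for factor models of large dimensions. \emph{Econometrica}, 71, 135--171.
\item Bai, J. and Ng, S. (2002). Determining the number of factors in approximate factor models. \emph{Econometrica}, 70, 191--221.
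\item Bai, J. and Ng, S. (2020). Simpler proofs for approximate factor models of large dimensions. arXiv:2008.00254.
\item Bai, J. and Ng, S. (2023). Approximate factor models with weaker loadings. \emph{Journal of Econometrics}, 235, 1893--1916. arXiv:2109.03773.
\item Cen, Z. and Cho, H. (2026). Multiple change point detection in the mean and covariance of high-dimensional matrix time series. arXiv:2610.07392.
\item Cen, Z. and Lam, C. (2024). Tensor time series imputation through tensor factor modelling. arXiv:2403.13153.
\item Cen, Z., Liu, K. and Lam, C. (2025). Main effect factor models in high-dimensional matrix time series: identification and sparsity. arXiv:2508.12510.
\item Chen, E. Y. and Fan, J. (2023). Statistical inference for high-dimensional matrix-variate factor models. \emph{Journal of the American Statistical Association}, 118, 1038--1055.
\item Lam, C. and Cen, Z. (2024). Matrix-valued factor model with time-varying main effects. arXiv:2406.00128, version of June 2024.
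\item Liu, K., Lam, C. and Cen, Z. (2026). Multilevel main effects matrix factor model. arXiv:2610.18335.
\item Moon, H. R. and Weidner, M. (2017). Dynamic linear panel regression models with interactive fixed effects. \emph{Econometric Theory}, 33, 158--195.
\item Onatski, A. (2010). Determining the number of factors from empirical distribution of eigenvalues. \emph{Review of Economics and Statistics}, 92, 1004--1016.
\item Stock, J. H. and Watson, M. W. (2002). Forecasting using principal components from a large number of predictors. \emph{Journal of the American Statistical Association}, 97, 1167--1179.
\item Wang, D., Liu, X. and Chen, R. (2019). Factor models for matrix-valued high-dimensional time series. \emph{Journal of Econometrics}, 208, 231--248.
\item Whittle, P. (1960). Bounds for the moments of linear and quadratic forms in independent variables. \emph{Theory of Probability and Its Applications}, 5, 302--305.
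\item Yu, L., He, Y., Kong, X. and Zhang, X. (2022). Projected estimation for large-dimensional matrix factor models. \emph{Journal of Econometrics}, 229, 201--217.
\end{description}

\end{document}
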